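\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Flat}{\mathbb{F}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\MM}{\mathbb{M}^\alpha}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\TP}{\mathbf{TP}}
\newcommand{\OTP}{\mathbf{OTP}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\trace}{\mathbin{\llcorner}}

\begin{document}

\title{Stability of optimal traffic paths by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In branched transport, moving a mass $\theta$ along a network costs
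$\theta^\alpha$ per unit length, with $\alpha\in(0,1)$. Colombo, De Rosa and
Marchese proved that limits of optimal traffic paths with bounded cost are
optimal, first for $\alpha>1-\frac1{d-1}$ and a special class of marginals in
$\R^d$, and later for every $\alpha$ and mutually singular marginals.

We give a short proof, valid for every $\alpha\in(0,1)$ and arbitrary
marginals. We round the multiplicities down to multiples of a number $\eta$,
repair the boundary with an optimal matching, and choose $\eta$ by averaging.
No covering argument and no decomposition of the traffic paths into
trajectories is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Branched transport describes distribution systems in which sharing a route is
cheaper than travelling separately, so that efficient networks ramify. The
discrete model goes back to Gilbert \cite{Gilbert}. Xia \cite{Xia} extended it
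to general measures by means of $1$-dimensional currents, and a Lagrangian
counterpart was introduced in \cite{MSM}. The theory is presented in the
monograph \cite{BCM}.

We describe the problem informally and postpone the definitions to
Section~\ref{s:notation}. Let $\mu^-,\mu^+$ be positive measures of equal
finite mass on a closed ball $X\subset\R^d$. A traffic path from $\mu^-$ to
$\mu^+$ is a flow $T$ in $X$ with boundary $\mu^+-\mu^-$. If $T$ runs along a
rectifiable set $E$ with intensity $\theta$, its cost is the $\alpha$-mass
\[
\MM(T)=\int_E\theta^\alpha\,d\Haus^1 .
\]
The set of minimizers is denoted by $\OTP(\mu^-,\mu^+)$. The stability problem
\cite[Problem 15.1]{BCM} asks whether a limit of minimizers with bounded cost
is again a minimizer.

For $\alpha>1-\frac1d$ the answer is classical \cite[Proposition 6.12]{BCM},
because measures that are weakly close can be joined at small cost. This fails
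for smaller exponents. Colombo, De Rosa and Marchese \cite[Theorem 1.2]{CDM18}
nevertheless obtained stability for $\alpha>1-\frac1{d-1}$, when the limit
measures have disjoint supports and are concentrated on $\Haus^1$-null sets.
They decompose the traffic paths into curves, cut the curves on the spheres of
a covering, and reconnect them along these spheres. In \cite{CDM21} the same
authors treated every $\alpha\in(0,1)$ and all mutually singular limit
measures. That proof combines the decomposition into curves with slicing along
small cubes, a connection lemma for atomic measures, and ideas from the theory
of currents with coefficients in a group. The Lagrangian stability theorem of
\cite{CDMPP} builds on \cite{CDM21}.

The purpose of this note is to give a short proof of the following statement.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$. Let $\mu_n^\pm,\mu^\pm$ be finite positive measures on
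$X$ with $\mu_n^-(X)=\mu_n^+(X)$ and $\mu_n^\pm\wto\mu^\pm$. Let
$T_n\in\OTP(\mu_n^-,\mu_n^+)$, and suppose that, for a current $T$ and a
constant $C$,
\[
T_n\wto T\qquad\text{and}\qquad\MM(T_n)\le C .
\]
Then $T\in\OTP(\mu^-,\mu^+)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{thm:main} contains \cite[Theorem 1.2]{CDM18}. Except that
$\mu^-$ and $\mu^+$ need not be mutually singular, it is the stability theorem
of \cite{CDM21}. Our contribution is the proof.
\item We use no result of \cite{CDM18,CDM21}. Besides standard measure theory
and functional analysis, we rely only on the general facts about currents and
matchings stated in Section~\ref{s:notation}.
\item The idea of treating large and small multiplicities separately is already
in \cite[Section 6]{CDM18}. Rounding multiplicities is a familiar approximation
device (in branched transport see, for instance, \cite{CMS}). The fact that
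real and integer fillings of an integral $0$-dimensional boundary have the same
least mass is classical \cite{Fed74,BCL}; see also \cite{BM}. What appears to
be new is that these ideas, together with the identity \eqref{e:average},
suffice for stability.
\end{enumerate}
\end{remark}

\subsection*{On the structure of the paper}
Section~\ref{s:notation} fixes the notation and lists the results we quote.
Sections~\ref{s:known} and~\ref{s:lsc} give brief proofs of two known facts,
which are needed above the threshold $1-\frac1d$ as well: a bound on the
multiplicity of minimizers, and the lower semi-continuity of the cost. A reader
who knows them can start from the outline in Section~\ref{s:ideas}. The
argument itself consists of the two lemmas of Section~\ref{s:prelim} and the
comparison carried out in Section~\ref{s:proof}.

\section{Notation and preliminaries}\label{s:notation}

Throughout, $\alpha\in(0,1)$ is fixed, all currents have real coefficients, and
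all of them are supported in $X$. Our reference is \cite{Fed}.

\subsection*{Currents}
We write $\partial T$ for the boundary of a current, $\Mass(T)$ for its mass,
and $T_n\wto T$ for convergence against smooth forms. A current is
\emph{normal} if $\Mass(T)+\Mass(\partial T)<\infty$. We identify $0$-currents
of finite mass with signed measures. The \emph{flat norm} is
\[
\Flat(T):=\sup\{\langle T,\omega\rangle:\ \|\omega\|\le1\text{ and }
\|d\omega\|\le1\text{ on }X\}.
\]
Clearly $\Flat\le\Mass$, and flat convergence implies weak convergence. The
\emph{Kantorovich norm} of the boundary of a $1$-current $T$ is
\[
\W(\partial T):=\sup\{\langle\partial T,f\rangle:\ f\in C^\infty(\R^d),\
\Lip(f)\le1\}.
\]
It satisfies the triangle inequality, even though $\partial T$ need not be a
measure. Taking $\omega=df$ we see that
\begin{equation}\label{e:WFM}
\W(\partial T)\le\Flat(T)\le\Mass(T).
\end{equation}

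A $1$-current is \emph{rectifiable} if it is given by a vector measure
$[E,\tau,\theta]:=\tau\theta\,\Haus^1\trace E$, where $E\subset X$ is countably
$1$-rectifiable, $\tau$ is a unit tangent field, and the \emph{multiplicity}
$\theta\ge0$ is $\Haus^1$-integrable on $E$. Its boundary may have infinite
mass.

\subsection*{$\alpha$-mass and traffic paths}
We set $\MM([E,\tau,\theta]):=\int_E\theta^\alpha\,d\Haus^1$, and
$\MM(T):=\infty$ if $T$ is not rectifiable. For a signed measure $\sigma$ we
set $\MM(\sigma):=\sum_x|\sigma(\{x\})|^\alpha$ if $\sigma$ is purely atomic,
and $\MM(\sigma):=\infty$ otherwise.

Two rectifiable sets have the same tangent line at almost every common point.
Hence the sum of two rectifiable currents with multiplicities
$\theta_1,\theta_2$ (extended by zero) is rectifiable, with multiplicity
$|\theta_1\pm\theta_2|$. In particular $\MM$ is sub-additive.

The \emph{traffic paths} from $\mu^-$ to $\mu^+$ are the normal $1$-currents
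$T$ with $\partial T=\mu^+-\mu^-$. They form the set $\TP(\mu^-,\mu^+)$, and
$\OTP(\mu^-,\mu^+)$ is the set of minimizers of $\MM$ in it.

\subsection*{Quoted results}
\begin{enumerate}
\item[(A)] \emph{Compactness} \cite[4.2.17(1)]{Fed}. If $T_n\wto T$ and
$\Mass(T_n)+\Mass(\partial T_n)$ is bounded, then $T$ is normal and
$\Flat(T_n-T)\to0$.

\item[(B)] \emph{Approximation} \cite[4.1.24, 4.1.28]{Fed}. If $I$ is a
rectifiable $1$-current with integer multiplicity and $\e>0$, there is a finite
sum $P$ of currents induced by Lipschitz curves such that $\Mass(I-P)\le\e$.
Projecting onto $X$, we may take the curves in $X$.

\item[(C)] \emph{Slicing} \cite[4.2.1, 4.3]{Fed}. Let $f$ be smooth and let $T$
be a sum of normal and rectifiable $1$-currents. For a.e.\ $t$ the slice
$\langle T,f,t\rangle$ is a finite signed measure, depending linearly on $T$,
and
\begin{equation}\label{e:flatslice}
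\int_\R\Flat(\langle T,f,t\rangle)\,dt\le\Lip(f)\,\Flat(T).
\end{equation}
If $T$ is normal, then for a.e.\ $t$
\begin{equation}\label{e:normalslice}
\langle T,f,t\rangle=(\partial T)\trace\{f>t\}-\partial(T\trace\{f>t\}).
\end{equation}
If $T=[E,\tau,\theta]$, then for a.e.\ $t$ the slice has the form
$\sum_{x\in E\cap\{f=t\}}\pm\theta(x)\delta_x$. Moreover, for every Borel
function $g\ge0$, the area formula \cite[3.2.22]{Fed} gives
\begin{equation}\label{e:area}
\int_\R\ \sum_{x\in E\cap\{f=t\}}g(x)\,dt=\int_E g\,|\tau\cdot\nabla f|\,d\Haus^1 .
\end{equation}

\item[(D)] \emph{Rectifiability by slicing} \cite{White}. A normal $1$-current
is rectifiable if almost all of its slices by each coordinate function are
purely atomic.

\item[(E)] \emph{Duality for matchings} \cite{BCL}. For any points
$x_1,\dots,x_N,y_1,\dots,y_N\in\R^d$, not necessarily distinct,
\[
\min_{\pi}\sum_{i=1}^N|x_i-y_{\pi(i)}|
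=\sup_{\Lip(f)\le1}\sum_{i=1}^N\big(f(y_i)-f(x_i)\big),
\]
where $\pi$ ranges over all permutations. This is Kantorovich duality combined
with Birkhoff's theorem on doubly stochastic matrices. By mollification, the
supremum can be restricted to smooth $f$.
\end{enumerate}

\section{A known bound on optimal traffic paths}\label{s:known}

The next lemma serves only to pass from weak to flat convergence. It is usually
deduced from the acyclicity of minimizers \cite{PS} and Smirnov's decomposition
theorem \cite{Smirnov}. We prove it directly, by a max-flow min-cut argument.

\begin{lemma}\label{l:bound}
Let $T=[E,\tau,\theta]\in\OTP(\mu^-,\mu^+)$ have finite $\alpha$-mass, and let
$m:=\mu^\pm(X)$. Then $\theta\le m$ a.e., and so
$\Mass(T)\le m^{1-\alpha}\MM(T)$.
\end{lemma}

\begin{proof}
Let $f$ be smooth. Testing \eqref{e:normalslice} with the constant $1$, we find
that $\partial T(\{f>t\})=\langle T,f,t\rangle(X)$ for a.e.\ $t$. Hence
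\[
|\partial T(\{f>t\})|\le\min\Big\{m,\sum_{E\cap\{f=t\}}\theta\Big\}
\le\sum_{E\cap\{f=t\}}\min\{\theta,m\}.
\]
Since $\partial T(X)=0$, we have
$\langle\partial T,f\rangle=\int_\R\partial T(\{f>t\})\,dt$. Thus
\eqref{e:area} gives
\[
|\langle\partial T,f\rangle|\le\int|\tau\cdot\nabla f|\,d\nu,
\qquad\text{where }\nu:=\min\{\theta,m\}\,\Haus^1\trace E .
\]
So $\tau\cdot\nabla f\mapsto\langle\partial T,f\rangle$ is a well-defined
linear functional of norm at most $1$ on a subspace of $L^1(\nu)$. By the
Hahn--Banach theorem it is represented by some $\lambda\in L^\infty(\nu)$ with
$|\lambda|\le1$. This means that the rectifiable current $T':=\lambda\tau\nu$
has boundary $\partial T$. By optimality,
\[
\int_E\theta^\alpha\,d\Haus^1\le\MM(T')\le\int_E\min\{\theta,m\}^\alpha\,d\Haus^1,
\]
which forces $\theta\le m$ a.e.
\end{proof}

\section{Lower semi-continuity of the $\alpha$-mass}\label{s:lsc}

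The following result is also known; see \cite{CDMS} and
\cite[Section 4]{CDM18}. As in those papers, the proof follows the slicing
method of De Pauw and Hardt \cite{DH}.

\begin{proposition}\label{p:lsc}
Let $R_n=[E_n,\tau_n,\theta_n]$ be rectifiable $1$-currents and let $T$ be a
normal $1$-current with $\Flat(R_n-T)\to0$. Then
$\MM(T)\le\liminf_n\MM(R_n)$.
\end{proposition}

\begin{proof}
\emph{Step 1: measures.} Let $\sigma_n,\sigma$ be finite signed measures with
$\sigma_n\wto\sigma$ as $0$-currents. We show that
$\MM(\sigma)\le L:=\liminf_n\MM(\sigma_n)$, and we may assume $L<\infty$.

If $\varphi_1,\dots,\varphi_N$ are smooth functions with values in $[0,1]$ and
disjoint supports, then
$\sum_i|\langle\sigma_n,\varphi_i\rangle|^\alpha\le\MM(\sigma_n)$ by the
sub-additivity of $s\mapsto s^\alpha$. Hence
$\sum_i|\langle\sigma,\varphi_i\rangle|^\alpha\le L$. Letting the $\varphi_i$
tend to the indicator functions of disjoint compact sets, and then using inner
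regularity, we get
\[
\sum_{i=1}^N|\sigma(A_i)|^\alpha\le L\qquad
\text{for all disjoint Borel sets }A_1,\dots,A_N.
\]
Suppose $\sigma$ is not purely atomic. Then there is a set without atoms on
which $\sigma$ has constant sign and total variation $a>0$. Dividing it into
$N$ parts of equal measure gives $N^{1-\alpha}a^\alpha\le L$ for every $N$,
which is absurd. So $\sigma$ is purely atomic, and taking singletons for the
$A_i$ gives $\MM(\sigma)\le L$.

\emph{Step 2: slicing.} We may assume that $\MM(R_n)$ has a finite limit and
that $\sum_n\Flat(R_n-T)<\infty$. Fix a unit vector $v$ and let
$f_v(x):=v\cdot x$. By \eqref{e:flatslice},
$\langle R_n,f_v,t\rangle\wto\langle T,f_v,t\rangle$ for a.e.\ $t$. By Step 1,
$\MM(\langle T,f_v,t\rangle)$ is then at most
$h_v(t):=\liminf_n\MM(\langle R_n,f_v,t\rangle)$. By Fatou's lemma and
\eqref{e:area},
\[
\int_\R h_v(t)\,dt\le\liminf_n\int_{E_n}\theta_n^\alpha\,|\tau_n\cdot v|\,d\Haus^1<\infty .
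\]
Thus almost every slice of $T$ is purely atomic, and (D) shows that
$T=[E,\tau,\theta]$ is rectifiable. Applying \eqref{e:area} to $T$ we obtain
\[
\int_E\theta^\alpha\,|\tau\cdot v|\,d\Haus^1
\le\liminf_n\int_{E_n}\theta_n^\alpha\,|\tau_n\cdot v|\,d\Haus^1 .
\]
We integrate in $v$ over the unit sphere and use Fatou's lemma again. This
concludes the proof, since $\int_{\mathbb S^{d-1}}|e\cdot v|\,dv$ is the same
positive number for every unit vector $e$.
\end{proof}

\section{Ideas for the proof of Theorem~\ref{thm:main}}\label{s:ideas}

This section is informal and is not used later. Given a competitor $S$ for $T$,
we want to turn it into a competitor for $T_n$. The discrepancy
$\partial T_n-\partial S$ can be filled by a current of small mass. The
difficulty is that such a current may have tiny multiplicity, and therefore
large $\alpha$-mass.

\smallskip
\emph{(1) A case without difficulty.} Suppose that the multiplicities of $T_n$
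and $S$ are multiples of a fixed $\eta>0$. An optimal matching then provides a
filling of nearly least mass whose multiplicity is again a multiple of $\eta$.
Its $\alpha$-mass is at most $\eta^{\alpha-1}$ times its mass, so it is cheap.

\smallskip
\emph{(2) Rounding.} In general we round the multiplicities of $T_n$ and $S$
down to multiples of $\eta$, and we exchange only the rounded parts. The
remainder of $T_n$ may be expensive. However, we keep it in the competitor, so
its cost appears on both sides of the comparison and cancels.

\smallskip
\emph{(3) Choice of $\eta$.} The errors due to rounding are controlled by
$\eta^{\alpha-1}\int\min\{\theta,\eta\}\,d\Haus^1$. Here the integrand
$\eta^{\alpha-1}\min\{\theta,\eta\}$ is comparable to $\theta^\alpha$ only when
$\eta$ is comparable to $\theta$. Since the energy is bounded, the error must
be small at one of many well separated scales $\eta$.

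\section{Preliminaries for the proof of Theorem~\ref{thm:main}}\label{s:prelim}

\subsection*{Filling with quantized multiplicity}

\begin{lemma}\label{l:fill}
Let $\eta>0$ and let $I$ be a rectifiable $1$-current whose multiplicity takes
values in $\eta\mathbb Z$. For every $\e>0$ there is a rectifiable $1$-current
$J$ with
\[
\partial J=\partial I\qquad\text{and}\qquad
\MM(J)\le\eta^{\alpha-1}\,\W(\partial I)+\e .
\]
\end{lemma}

\begin{proof}
Since $\MM$ is $\alpha$-homogeneous and $\W$ is $1$-homogeneous, we may assume
$\eta=1$. By (B) there is a sum $P$ of $N$ Lipschitz curves in $X$ with
$\Mass(I-P)\le\e/2$. Write
$\partial P=\sum_{i=1}^N(\delta_{y_i}-\delta_{x_i})$. By (E) and \eqref{e:WFM},
after relabelling the points $y_i$ we have
\[
\sum_{i=1}^N|x_i-y_i|=\W(\partial P)\le\W(\partial I)+\frac\e2 .
\]
Let $Q$ be the sum of the oriented segments from $x_i$ to $y_i$, which lie in
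$X$, and set $J:=I-P+Q$. Then $\partial J=\partial I$. Since $J$ has integer
multiplicity,
\[
\MM(J)\le\Mass(J)\le\Mass(I-P)+\Mass(Q)\le\W(\partial I)+\e.\qedhere
\]
\end{proof}

\subsection*{Rounding}
For a rectifiable current $T=[E,\tau,\theta]$ and $\eta>0$ we define
\[
[T]_\eta:=\big[E,\tau,\eta\lfloor\theta/\eta\rfloor\big],\qquad
\Phi_T(\eta):=\eta^{\alpha-1}\int_E\min\{\theta,\eta\}\,d\Haus^1 .
\]
Clearly $\MM([T]_\eta)\le\MM(T)$.

\begin{lemma}\label{l:round}
For every rectifiable $1$-current $T$ we have
\begin{gather}
\Mass(T-[T]_\eta)\le\eta^{1-\alpha}\,\Phi_T(\eta),\label{e:remainder}\\
\MM([T]_\eta)+\MM(T-[T]_\eta)\le\MM(T)+\Phi_T(\eta),\label{e:split}\\
\int_0^\infty\Phi_T(\eta)\,\frac{d\eta}{\eta}=\frac{\MM(T)}{\alpha(1-\alpha)} .
\label{e:average}
\end{gather}
\end{lemma}

\begin{proof}
The current $T-[T]_\eta$ has multiplicity
$r:=\theta-\eta\lfloor\theta/\eta\rfloor\le\min\{\theta,\eta\}$, which gives
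\eqref{e:remainder}. Where $\theta<\eta$ we have $r=\theta$, so
$(\theta-r)^\alpha+r^\alpha=\theta^\alpha$. Where $\theta\ge\eta$ we have
\[
(\theta-r)^\alpha+r^\alpha\le\theta^\alpha+\eta^\alpha
=\theta^\alpha+\eta^{\alpha-1}\min\{\theta,\eta\}.
\]
Integrating over $E$ gives \eqref{e:split}. Finally, \eqref{e:average} follows
from Tonelli's theorem, because for $\theta>0$
\[
\int_0^\infty\eta^{\alpha-2}\min\{\theta,\eta\}\,d\eta
=\int_0^\theta\eta^{\alpha-1}\,d\eta+\theta\int_\theta^\infty\eta^{\alpha-2}\,d\eta
=\frac{\theta^\alpha}{\alpha}+\frac{\theta^\alpha}{1-\alpha}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

\emph{Step 1: flat convergence.} The masses $\mu_n^\pm(X)$ are bounded, so
Lemma~\ref{l:bound} shows that $\Mass(T_n)+\Mass(\partial T_n)$ is bounded. By
(A), $T$ is normal and
\[
\delta_n:=\Flat(T_n-T)+\tfrac1n\to0 .
\]
Discarding finitely many terms, we assume $\delta_n<1$. Since
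$\partial T_n\wto\partial T$, we have $T\in\TP(\mu^-,\mu^+)$.

Fix $S\in\TP(\mu^-,\mu^+)$. We must show that $\MM(T)\le\MM(S)$, so we may
assume $\MM(S)<\infty$. Then $S$ is rectifiable, as are the $T_n$. Since
$\partial S=\partial T$, \eqref{e:WFM} gives
\begin{equation}\label{e:close}
\W(\partial T_n-\partial S)\le\delta_n .
\end{equation}

\smallskip
\emph{Step 2: the competitor.} Let $\eta,\e>0$. The current
$I:=[T_n]_\eta-[S]_\eta$ has multiplicity in $\eta\mathbb Z$. By
\eqref{e:close}, \eqref{e:WFM} and \eqref{e:remainder},
\[
\W(\partial I)\le\delta_n+\Mass(T_n-[T_n]_\eta)+\Mass(S-[S]_\eta)
\le\delta_n+\eta^{1-\alpha}\big(\Phi_{T_n}(\eta)+\Phi_S(\eta)\big).
\]
Lemma~\ref{l:fill} provides a rectifiable current $J$ with
$\partial J=\partial I$ and
\[
\MM(J)\le\eta^{\alpha-1}\delta_n+\Phi_{T_n}(\eta)+\Phi_S(\eta)+\e .
\]
We define
\[
\tilde T_n:=(T_n-[T_n]_\eta)+[S]_\eta+J=T_n-I+J .
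\]
This current has finite mass, is supported in $X$, and has boundary
$\partial T_n$. Hence $\tilde T_n\in\TP(\mu_n^-,\mu_n^+)$. The optimality of
$T_n$ and the sub-additivity of $\MM$ yield
\[
\MM(T_n)\le\MM(T_n-[T_n]_\eta)+\MM(S)+\MM(J).
\]
We insert this into \eqref{e:split}, cancel the finite term
$\MM(T_n-[T_n]_\eta)$, and let $\e\to0$. The result is that, for every $n$ and
every $\eta>0$,
\begin{equation}\label{e:key}
\MM([T_n]_\eta)\le\MM(S)+\eta^{\alpha-1}\delta_n+2\Phi_{T_n}(\eta)+\Phi_S(\eta).
\end{equation}

\smallskip
\emph{Step 3: choice of $\eta$.} By \eqref{e:average},
\[
\int_{\delta_n}^1\big(2\Phi_{T_n}(\eta)+\Phi_S(\eta)\big)\,\frac{d\eta}\eta
\le K:=\frac{2C+\MM(S)}{\alpha(1-\alpha)} .
\]
Since $\int_{\delta_n}^1d\eta/\eta=|\log\delta_n|$, there is
$\eta_n\in[\delta_n,1]$ such that
\[
2\Phi_{T_n}(\eta_n)+\Phi_S(\eta_n)\le\frac{K}{|\log\delta_n|}.
\]

\smallskip
\emph{Step 4: conclusion.} Let $R_n:=[T_n]_{\eta_n}$. From \eqref{e:remainder}
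and $\eta_n\le1$, and from \eqref{e:key} and $\eta_n\ge\delta_n$, we get
respectively
\[
\Flat(R_n-T)\le\delta_n+\frac K{|\log\delta_n|},\qquad
\MM(R_n)\le\MM(S)+\delta_n^\alpha+\frac K{|\log\delta_n|}.
\]
As $\delta_n\to0$, Proposition~\ref{p:lsc} gives
\[
\MM(T)\le\liminf_{n\to\infty}\MM(R_n)\le\MM(S).
\]
Since $S$ was arbitrary, $T\in\OTP(\mu^-,\mu^+)$.\qed

\begin{thebibliography}{99}

\bibitem{BCM} M.~Bernot, V.~Caselles and J.-M.~Morel, \emph{Optimal
transportation networks. Models and theory}, Lecture Notes in Mathematics 1955,
Springer, 2009.

\bibitem{BCL} H.~Brezis, J.-M.~Coron and E.~H.~Lieb, Harmonic maps with
defects, \emph{Comm. Math. Phys.} 107 (1986), 649--705.

\bibitem{BM} H.~Brezis and P.~Mironescu, The Plateau problem from the
perspective of optimal transport, \emph{C. R. Math. Acad. Sci. Paris} 357
(2019), 597--612.

\bibitem{CMS} G.~Caldini, A.~Marchese and S.~Steinbr\"uchel, Generic uniqueness
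of optimal transportation networks, arXiv:2205.05023.

\bibitem{CDM18} M.~Colombo, A.~De Rosa and A.~Marchese, Improved stability of
optimal traffic paths, \emph{Calc. Var. Partial Differential Equations} 57
(2018), Paper No.~28; arXiv:1701.07300.

\bibitem{CDM21} M.~Colombo, A.~De Rosa and A.~Marchese, On the well-posedness
of branched transportation, \emph{Comm. Pure Appl. Math.} 74 (2021), 833--864;
arXiv:1904.03683.

\bibitem{CDMPP} M.~Colombo, A.~De Rosa, A.~Marchese, P.~Pegon and A.~Prouff,
Stability of optimal traffic plans in the irrigation problem, arXiv:2003.11793.

\bibitem{CDMS} M.~Colombo, A.~De Rosa, A.~Marchese and S.~Stuvard, On the lower
semicontinuous envelope of functionals defined on polyhedral chains,
\emph{Nonlinear Anal.} 163 (2017), 201--215; arXiv:1703.01938.

\bibitem{DH} T.~De Pauw and R.~Hardt, Size minimization and approximating
problems, \emph{Calc. Var. Partial Differential Equations} 17 (2003), 405--442.

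\bibitem{Fed} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Fed74} H.~Federer, Real flat chains, cochains and variational
problems, \emph{Indiana Univ. Math. J.} 24 (1974), 351--407.

\bibitem{Gilbert} E.~N.~Gilbert, Minimum cost communication networks,
\emph{Bell System Tech. J.} 46 (1967), 2209--2227.

\bibitem{MSM} F.~Maddalena, S.~Solimini and J.-M.~Morel, A variational model of
irrigation patterns, \emph{Interfaces Free Bound.} 5 (2003), 391--415.

\bibitem{PS} E.~Paolini and E.~Stepanov, Optimal transportation networks as
flat chains, \emph{Interfaces Free Bound.} 8 (2006), 393--436.

\bibitem{Smirnov} S.~K.~Smirnov, Decomposition of solenoidal vector charges
into elementary solenoids, and the structure of normal one-dimensional flows,
\emph{St. Petersburg Math. J.} 5 (1994), 841--867.

\bibitem{White} B.~White, Rectifiability of flat chains, \emph{Ann. of Math.}
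(2) 150 (1999), 165--184.

\bibitem{Xia} Q.~Xia, Optimal paths related to transport problems,
\emph{Commun. Contemp. Math.} 5 (2003), 251--279.

\end{thebibliography}

\end{document}
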